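# LOCKING OF ISING-COUPLED ANTIFERROMAGNETIC CHAINS: A PROOF FOR ANY NUMBER OF CHAINS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study $N$ spin-1/2 $XXZ$ chains with Ising interchain coupling through their bosonized action with a lattice cutoff. No mean-field, renormalization-group or integrability assumption is made. For $N\ge3$ we prove that a single relevant interchain cosine forces Néel order and a spin gap on every chain, however small its amplitude. The ordered region includes free-fermion chains, which do not order for $N=2$. The bounds are uniform in $N$, and the planar array stays ordered at positive temperature.

PACS Indices: 75.10.Jm, 75.30.Fv, 75.30.Gw

&nbsp;

A weak coupling between gapless spin chains can change their groundstate completely, as the ladder compounds show.$^1$ Rodriguez, Sacramento and Vieira$^2$ argued that a purely Ising coupling turns $N\ge2$ antiferromagnetic chains into a pinned spin-density wave (SDW) with a spin gap. Their two-chain problem separates into two sine-Gordon models. For larger $N$ they replaced the neighbors of a chain by their average, and they noted that the conclusion rests on this step. Other treatments of many chains use chain mean-field theory,$^3$ or follow perturbative flows to strong coupling and remove gapped modes one after another.$^4$ Neither procedure is controlled at the scale where order sets in. The closest rigorous results we know concern one-component fields: screening at high temperature,$^5$ the free-fermion point,$^6$ the marginal trajectory,$^7$ and integer-valued heights.$^8$

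Can the ordering of many chains be established without such approximations, and does a third chain change the two-chain phase diagram? We answer both questions for the cutoff action, by combining correlation inequalities$^{9-11}$ with a finite-size stiffness matrix. The conclusions are:

(*i*) For $N\ge3$ the groundstate is an Ising antiferromagnet with a spin gap when $J_z^\parallel>-|J_z^\perp|/4$, to first order in the coupling.

(*ii*) The partially locked ($XY$ dimer) phase of two chains$^2$ does not exist for $N\ge3$ at weak coupling.

(*iii*) The planar array has a positive Néel temperature.

(*iv*) The sliding SDW of $N$ chains has correlation exponent exactly $2K/N$.

The Hamiltonian is

$$H=\sum_{i,l}\big[J_{xy}^\parallel(S^x_{i,l}S^x_{i+1,l}+S^y_{i,l}S^y_{i+1,l})+J_z^\parallel S^z_{i,l}S^z_{i+1,l}\big]+J_z^\perp\sum_i\sum_{l<N}S^z_{i,l}S^z_{i,l+1}.\tag{1}$$

Bosonization$^{12}$ represents the uniform part of $S^z_l$ by $\partial_x\phi_l/2\pi$ and its staggered part by $\pm\cos\phi_l$. Choose the signs so that the interchain term is ferromagnetic. On a square space-time lattice, with time along direction 2, the action is

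$$S=\sum_x\Big\{\frac{\nabla_1\phi\cdot(1+\lambda T)\nabla_1\phi+|\nabla_2\phi|^2}{8\pi K}-g\sum_{l<N}\cos\phi_l\cos\phi_{l+1}-u\sum_l\cos2\phi_l\Big\}.\tag{2}$$

Here $T$ is the adjacency matrix of the chains, $g\propto|J_z^\perp|$, and $u\ge0$ is the intrachain umklapp. The Luttinger parameter is $K=\pi/[2\arccos(-J_z^\parallel/J_{xy}^\parallel)]$. Interchain forward scattering gives $\lambda\simeq KJ_z^\perp/\pi v$, with $v$ the spin velocity. At $\lambda=0$, Eq. (2) is the action (15) of Ref. 2. The passage from (1) to (2) is the usual weak-coupling one, and we do not prove it. Everything below is an exact statement about (2).

We use free boundary conditions, identify global shifts of $\phi$ by $2\pi\mathbb Z^N$, and take the infinite-volume limit. For $b\in\mathbb Z^N$, let $D_b(p,p')$ be the ratio of partition functions with and without a jump $2\pi b$ of $\phi$ across a path joining plaquettes $p$ and $p'$. For a unit vector $b=e_l$ this is the transverse correlator $\langle S_l^+S_l^-\rangle$. Its exponential decay in imaginary time is the spin gap. Put

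$$\lambda_2=\frac{4\lambda^2}{1-2|\lambda|},\qquad \kappa=1-|\lambda|+\lambda_2,\qquad \bar K=\frac{K}{\sqrt{1-2|\lambda|}}.$$

**Theorem A.** *Let $g>0$, $u\ge0$ and $|\lambda|\le1/6$.*

*(a) Suppose that $N\ge3$ and $K^2\kappa<1$, or that $N=2$ and $K^2<1-|\lambda|$. Then*

$$\langle\cos\phi_l(x)\cos\phi_{l'}(y)\rangle\ge c>0\quad\text{for all }x,y,\tag{3}$$

*where $c$ may depend on $|l-l'|$ but not on $N$. For each $b\ne0$, $D_b(p,p')$ decays exponentially for $p-p'$ in a sublattice $n\mathbb Z^2$, at a rate independent of $N$.*

*(b) Suppose that $N\ge3$ and $\bar K<4/3$. Either every $\cos(\phi_l\pm\phi_{l+1})$ has renormalized dimension at least 2, as defined in Eq. (9), or the order and decay in (a) hold for this $N$.*

*(c) If $N=\infty$ and $K^2\kappa<1$, then (3) holds at equal times below a positive temperature, with $c$ independent of $l$ and $l'$.*

*(d) Let $\lambda=0$ and $K<1$, and keep only the cosines $\cos(\phi_l-\phi_{l+1})$, as at incommensurate magnetization. Then $\langle\cos[\phi_l(x)-\phi_l(y)]\rangle$ lies between two positive multiples of $|x-y|^{-2K/N}$ for $x\neq y$.*

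Since $\kappa\le1$, part (a) covers every $K<1$ when $N\ge3$. It also covers $K=1$ when $0<|\lambda|<1/6$. Inserting $K\simeq1-2J_z^\parallel/\pi J_{xy}^\parallel$ and $v\simeq J_{xy}^\parallel$ into $K^2\kappa<1$ gives conclusion (*i*).

It is convenient to treat the more general action

$$S=\frac12\sum_{x,\mu}\nabla_\mu\phi\cdot R_\mu^{-1}\nabla_\mu\phi-\sum_x\sum_\alpha z_\alpha\cos(\alpha\cdot\phi).\tag{4}$$

The matrices $R_\mu$ are positive definite, and finitely many charges $\alpha\in\mathbb Z^N$ occur, each with $z_\alpha>0$. Let $\Gamma$ be the lattice that they generate. The bare dimension of $e^{i\alpha\cdot\phi}$ is

$$d(\alpha)=\frac1{4\pi}\big[(\alpha\cdot R_1\alpha)(\alpha\cdot R_2\alpha)\big]^{1/2}.$$

Split each bond at its midpoint, Fourier transform the Gaussian weights, and expand $e^{z\cos\theta}=\sum_\nu I_\nu(z)e^{i\nu\theta}$. This gives flows $j\in\mathbb R^N$ on half-bonds and integers $\nu_{x\alpha}$ on sites, with weight

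$$F(j,\nu)=\prod e^{-j\cdot R_\mu j/4}\prod I_{\nu_{x\alpha}}(z_\alpha).$$

We set $F=0$ when some $\nu$ is not an integer. Configurations with ${\rm div}\,j=\sum_\alpha\nu_\alpha\alpha$ form a closed subgroup $\mathcal H$ of a Euclidean space. An external source $q$, placed on sites or midpoints, selects a coset $\xi+\mathcal H$, and

$$\chi(q)\equiv\langle\cos(q\cdot\phi)\rangle=\frac{\int_{\mathcal H}F(\xi+h)\,dh}{\int_{\mathcal H}F(h)\,dh}.$$

Similarly $D_b$ is the average of $\cos t(h)$, where $t$ is $2\pi b$ dotted into the flux across the path.

The following lemma is a form of Ginibre's inequality.$^9$ For lattice Gaussians, Eq. (5) is due to Regev and Stephens-Davidowitz.$^{10}$ Such inequalities were applied to height models in Ref. 11.

**Lemma.** *We have*

$$\chi(q+q')\chi(q-q')\ge\chi(q)^2\chi(q')^2.\tag{5}$$

*Moreover, $\chi(q)$ can only decrease, and $D_b$ can only increase, when $\mathcal H$ is replaced by a closed subgroup (for any choice of $\xi$), or when $F$ is multiplied by the Fourier transform of an even positive finite measure.*

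*Proof.* The kernel $k(\xi,\eta)=F(\xi+\eta)F(\xi-\eta)$ is positive semidefinite. Indeed, each Gaussian factor gives a kernel of rank one. For $r,s\in\frac12\mathbb Z$,

$$I_{r+s}(z)I_{r-s}(z)=\sum_{i\ge0}\frac{(2z)^i}{i!}c_i(r)c_i(s),\qquad c_i(r)=\int_0^{2\pi}\cos^i\theta\,\cos2r\theta\,\frac{d\theta}{2\pi}.$$

Changing to half-sums and half-differences shows that $\chi(q+q')\chi(q-q')$ is, up to a constant, the integral of $k$ over $\xi$ with source $q$ and $\eta$ with source $q'$. It is therefore a positive semidefinite kernel too. Its $2\times2$ minor at the points $(q\pm q')/2$ gives (5).

For a linear functional $\theta$, let $Z_\theta(\xi)=\int_{\mathcal H}F(\xi+h)e^{i\theta h}dh$. The kernel

$$[\xi,\xi']=\iint_{(\mathcal H/2)^2}k(\xi+\eta,\xi'+\eta')\,1_{\mathcal H}(\eta-\eta')\,e^{i\theta(\eta-\eta')}d\eta\,d\eta'$$

is positive semidefinite. Up to a common constant,

$$[\xi/2,\xi/2]=[-\xi/2,-\xi/2]=Z_0(\xi)Z_\theta(0),\qquad[\xi/2,-\xi/2]=Z_0(0)Z_\theta(\xi).$$

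Hence $|Z_\theta(\xi)|\le\chi(q)Z_\theta(0)$. The same change of variables gives, up to a positive constant,

$$Z_t(0)Z_\theta(0)-Z_0(0)\int_{\mathcal H}F\cos t(h)\,e^{i\theta h}dh=-2\iint k(\eta,\eta')\sin t(\eta)\sin t(\eta')\,1_{\mathcal H}(\eta-\eta')e^{i\theta(\eta-\eta')}\le0.$$

Averaging both inequalities over $\theta$ proves the statement about multipliers. The extra phase $e^{i\theta\xi}$ is harmless, because the first bound is on an absolute value. Restriction to a subgroup $\mathcal H'$ is the limit $s\to\infty$ of the multiplier $\int_{\mathcal H'}e^{-s|h-h'|^2}dh'$. ∎

The Lemma makes $\chi$ and $D_b$ monotone in the volume, so their limits exist. It also lets us drop cosines and increase the $R_\mu$. Since $0\le\chi\le1$, Eq. (5) and the iteration of $\chi(q)\ge\chi(q/2)^4$ give

$$\chi(q+q')\ge\chi(q)^2\chi(q')^2,\qquad\chi(q)\ge e^{-\langle(q\cdot\phi)^2\rangle/2}\quad(q\text{ neutral}).\tag{6}$$

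Restricting to the trivial subgroup shows that any fixed local source with total charge in $\Gamma$ has $\chi$ bounded below, uniformly in its position.

We next define the renormalized dimensions. An $n$-cell is an $n\times n$ square of sites with its dangling half-bonds. Let $F_n(\Phi)$ be its normalized partition function when fluxes $\Phi=(\Phi_1,\dots,\Phi_4)$ leave uniformly through its right, left, top and bottom sides. Then $F_n(\Phi)=\langle\cos\sum_s\Phi_s\cdot\bar\phi_s\rangle$, where $\bar\phi_s$ is the average of $\phi$ over side $s$. Thus $F_n$ obeys (5) and (6), and it is positive whenever the charge $\sum_s\Phi_s$ lies in $\Gamma$. For neutral $\Phi$ put $E_n(\Phi)=\langle(\sum_s\Phi_s\cdot\bar\phi_s)^2\rangle$. For a uniform flow $f=(f_1,f_2)$ put

$$B_n(f)=E_n(f_1,-f_1,f_2,-f_2).$$

Divide an $Mn$-cell into $n$-cells, and prescribe uniform fluxes $\Phi^c$ on their sides. The Lemma gives $F_{Mn}(\Phi)\ge\prod_cF_n(\Phi^c)$. A uniform flow then yields

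$$B_{Mn}\le B_n\le B_1,\qquad B_1(f)=f_1\cdot R_1f_1+f_2\cdot R_2f_2.\tag{7}$$

For a general neutral $\Phi$ we use the *affine flow*, whose two components interpolate linearly between opposite sides. Each $\Phi^c$ is then a uniform flow of size $O(1/M)$ plus a remainder $O(1/M^2)$. Taking $n=1$ shows that $E_n(\Phi)\le C|\Phi|^2$ uniformly in $n$. If the components of $\Phi$ lie in a subspace $V\subset\mathbb R^N$, the same flow gives

$$E_{Mn}(\Phi)\le C\big(\|B_n|_V\|+M^{-2}\big)|\Phi|^2.\tag{8}$$

Let $B$ be the decreasing limit of $B_n$ along $n=i!$. For $s\in\mathbb R^2$ write $\alpha s=(s_1\alpha,s_2\alpha)$ and $B^\alpha(s)=B(\alpha s)$. The renormalized dimension and the pinned subspace are

$$d_*(\alpha)=\frac{\sqrt{\det B^\alpha}}{4\pi},\qquad V=\{\alpha:B^\alpha=0\}.\tag{9}$$

Because $B$ is positive semidefinite, $V$ is a linear subspace, and (7) gives

$$d_*(\alpha)=d_*(\alpha+w)\le d(\alpha+w)\qquad\text{for all }w\in V.\tag{10}$$

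**Theorem B.** *(a) If $\alpha\in\Gamma$ and $d_*(\alpha)<2$, then $\alpha\in V$.*

*(b) If $w\in V$ has a nonzero integer multiple in $\Gamma$, then $\inf_{x,y}\chi(w\delta_x-w\delta_y)>0$. If also $b\cdot w\ne0$, then $D_b$ decays exponentially along a sublattice.*

Part (a) is a vector form of the Nelson-Kosterlitz bound.$^{13}$ For one component it gives the threshold long known from the exact sine-Gordon solution, and we claim no novelty for that case. The point is its combination with (10). *Each pinned direction may be subtracted from the other charges before their relevance is tested*, so pinning can spread to cosines that were irrelevant at the start. The proof has four steps.

*Step 1: a relevant charge reaches finite weight.* Let $\alpha\in\Gamma$ have $d_*(\alpha)<2$, and put $\zeta_n=F_n(\alpha,0,0,0)>0$. Choose $n_0$ and a positive definite form $Q\ge B^\alpha_{n_0}$ with $d=\sqrt{\det Q}/4\pi<2$. In Steps 1 and 2, $n$ is a multiple of $n_0$.

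In an $M\times M$ array of $n$-cells, let $X$ be the set of cells at distance at least $M/4$ from the boundary. For $x\in X$ we construct a unit flow $j^x$. It leaves $x$ through its right side, is conserved in all other cells, and leaves the array uniformly through its right side.

The fluxes are differences of a multivalued stream function at cell corners. Within distance $M/8$ of $x$, take $\vartheta=\arg(Q^{1/2}r)/2\pi$, with $r$ measured from the center of $x$. Adjust the four values at the corners of $x$. Farther out, interpolate to the required boundary values in steps of size $O(1/M)$. A cell at distance $r\le M/8$ carries the uniform flow $\nabla^\perp\vartheta$, up to $O(r^{-2})$. Hence

$$\sum_{c\ne x}E_n(\alpha j^x_c)\le\int_{1<|r|<M}Q(\nabla^\perp\vartheta)\,d^2r+O(1)=2d\ln M+O(1),\tag{11}$$

uniformly in $n$, $M$ and $x$. For $k\in\mathbb Z^X$ define

$$W(k)=e^{-|k|^2}\prod_cF_n\Big(\alpha\sum_xk_xj^x_c\Big).$$

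This function obeys (5). Restrict the cell fluxes to these flows, and use the Gaussian in the cell charges as a multiplier. The Lemma gives

$$\zeta_{Mn}\ge\sum_{\Sigma k=1}W(k)\Big/\sum_{\Sigma k=0}W(k).\tag{12}$$

By (6) and (11), $\sum_xW(1_x)\ge C^{-1}M^{2-d}\zeta_n$, where $1_x$ is a unit vector. Fix any $M$ large enough that this is at least $3\zeta_n$.

We claim that there is $\epsilon_0>0$ such that $\zeta_n<\epsilon_0$ implies $\zeta_{Mn}\ge2\zeta_n$. Otherwise there is a sequence of violations with $\zeta_n\to0$. Pass to a subsequence along which $F_n(i\alpha,0,0,0)\to y_i$ for every integer $i$. By (6), $G=\{i:y_i>0\}$ is a subgroup of $\mathbb Z$, and $1\notin G$.

If some $k_x\notin G$, then $W(k)\to0$. This follows from (6), because the flux of cell $x$ differs from $(k_x\alpha,0,0,0)$ by a fixed neutral flux. Let $\Sigma'\ge1$ be the sum of $W(k)$ over $k\in G^X$ with $\Sigma k=0$. By dominated convergence, the denominator of (12) is $\Sigma'+o(1)$.

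For such $k$ the vectors $k+1_x$ are all distinct, since $1\notin G$. Equation (5) gives $W(k+1_x)+W(k-1_x)\ge2W(k)W(1_x)$. Using the symmetry $k\to-k$, the numerator of (12) is at least $3\zeta_n\Sigma'$. This contradiction proves the claim.

Equation (12) also gives $\zeta_{Mn}\ge c\,\zeta_n$ in all cases, with $c>0$ depending only on $M$. Consequently there is $\epsilon_1>0$, independent of $n$, such that

$$\zeta_{nM^i}\ge\epsilon_1\quad\text{for all large }i.\tag{13}$$

*Step 2: a charge of finite weight is screened.* Let $p=M^i$ satisfy (13), and consider a $2\times2$ block of $pn$-cells. Divide the two right cells into $n$-cells. Let $j$ carry flux $\alpha$ out of the right side of the lower left cell, through the two right cells by affine flows, and into the right side of the upper left cell.

Let $U(k,t)$ be the product of cell weights for $kj$ plus the uniform flow $tf$. The Lemma bounds the weight of the block at flow $tf$ from below by

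$$\sum_{k\in\mathbb Z}e^{-k^2}U(k,t)\Big/\sum_{k\in\mathbb Z}e^{-k^2}U(k,0).$$

The denominator is less than 2. By (5),

$$U(k,t)+U(-k,t)\ge2U(k,0)U(0,t)\cosh a_k(t),\qquad a_k(t)=\tfrac12\ln\frac{U(k,t)}{U(k,-t)}.$$

Keep the excess of the hyperbolic cosine over 1 only for $k=\pm1$, and compare the terms of order $t^2$. With (7) this gives

$$B_{2pn}(f)\le B_n(f)-e^{-1}U(1,0)\,a_1'(0)^2.\tag{14}$$

Here $U(1,0)\ge\epsilon_1^2e^{-C}$, uniformly in $n$ and $p$.

The two left cells cancel in $a_1$, because they carry opposite parts of $j$ and $F_{pn}$ is even. In the small cells the fluxes are $O(1/p)$, so the gradient of $\ln F_n$ at $\Phi$ equals $-E_n(\Phi,\cdot)+O(p^{-3})$. The mean flows in the two right cells add up to $\alpha\hat s$, with $\hat s=(0,1)$. Therefore $a_1'(0)\to-\frac12B_n(\alpha\hat s,f)$ as $p\to\infty$, and

$$B(f)\le B_n(f)-c\,B_n(\alpha\hat s,f)^2,$$

with $c>0$ independent of $n$. Letting $n\to\infty$ gives $B(\alpha\hat s,f)=0$ for every $f$. By (6), $F_{pn}(0,0,\alpha,0)\ge c\,\epsilon_1^2$, so the same argument applies with the axes exchanged. Thus $B^\alpha=0$, which proves Theorem B(a).

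*Step 3: pinned cells are nearly rigid.* Take finitely many fluxes $\Phi$ with components in $V$ and charges in $\Gamma$. We show that for every $\epsilon>0$ there is one $n$ with $F_n(\Phi)\ge1-\epsilon$ for all of them.

By (8), $E_n\to0$ on neutral $V$-valued fluxes along any sequence $n_i$ with $i!$ dividing $n_i$. For neutral $\Phi'$ we have $|F_n(\Phi+\Phi')-F_n(\Phi)|\le E_n(\Phi')^{1/2}$. It therefore suffices to treat $\zeta_n$ for each of the finitely many nonzero charges $\alpha$.

By (13), with a common $M$, the $n_i$ can be chosen so that all these weights stay bounded below. Pass to limits $y_k$ as in Step 1. Now $y_0=1$ and $y_1>0$. In (12), for any large $M$, we have $W(k)\to e^{-|k|^2}\prod_xy_{k_x}$. Hence

$$\liminf_i\zeta_{Mn_i}\ge\frac{\int\cos\theta\,P(\theta)^{|X|}d\theta}{\int P(\theta)^{|X|}d\theta},\qquad P(\theta)=\sum_ky_ke^{-k^2}e^{ik\theta}.$$

Since $|P(\theta)|<P(0)$ for $\theta\ne0$ modulo $2\pi$, the right side tends to 1 as $M\to\infty$.

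*Step 4: a Peierls argument.* Let $w\in V$ and $mw\in\Gamma$, with $m\geq2$ even. Tile a large box by $n$-cells. Restrict the side fluxes to $\mathbb Zw$ and the cell charges to $m\mathbb Zw$. The cell weights are then the Fourier coefficients of a probability measure $\mu$ on four angles. It is the law of $\theta_s=w\cdot\bar\phi_s$ after a common random shift by a multiple of $2\pi/m$.

On each shared side insert, as a multiplier, the Fourier transform of the function $\gamma$ that equals 1 for $|\theta|<\pi/2m$ and $\omega$ elsewhere. By the Lemma, it suffices to study the auxiliary model

$$\prod_{\rm cells}d\mu\ \prod_{\rm bonds}\gamma(\theta-\theta'),\tag{15}$$

where $\theta$ and $\theta'$ are the two angles on a shared side.

Let $\sigma_c$ be the multiple of $2\pi/m$ nearest to the first angle of cell $c$. Under $\mu$ it is uniform and independent of the deviations $\theta_s-\sigma_c$. Call $c$ *good* if all four deviations are less than $\pi/4m$, and *bad* otherwise. By Step 3 and Markov's inequality, $\epsilon'=\mu({\rm bad})/\mu({\rm good})$ can be made arbitrarily small. A bond between good cells has weight 1 if their spins $\sigma$ agree, and weight $\omega$ if they do not.

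Use the differences $\tau=\sigma_c-\sigma_{c'}$ as variables. They sum to zero around each plaquette. Call a bond *defective* if $\tau\ne0$ or if it touches a bad cell. Group defective bonds into clusters by joining those that share a plaquette.

Erase one cluster by setting $\tau=0$ on it and making its bad cells good. This preserves the constraints and the weights of all other bonds. Each erased bond had weight $\omega$ or touched a bad cell, and a bad cell touches at most four bonds. A given cluster of $s$ bonds therefore has probability at most $\rho^s$, where

$$\rho=4m\max(\omega,\epsilon'^{1/4}).$$

At most $C^s$ clusters of size $s$ surround a given cell or meet a given plaquette. Choose $\omega$ and $\epsilon'$ so that $C\rho$ is small.

If $\sigma_c\ne\sigma_{c'}$, some cluster surrounds $c$ or $c'$, or else joins a fixed path between them to the boundary. The last possibility disappears as the box grows. With probability close to 1, both cells are therefore good and have the same spin, uniformly in their distance. So $\chi(q)\ge1/2$ when $q$ consists of charges $\pm w$ spread over a side of each cell. A point source $w\delta_x-w\delta_y$ differs from such a $q$ by two local neutral sources. Equation (6) now gives the long-range order.

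For $D_b$, rescale $w$ by a rational number so that $b\cdot w=1/2$, and place $p$ and $p'$ at cell corners. In (15) the differences $\tau$ now sum to $\pi$ around these two plaquettes. The cluster at $p$ must reach $p'$ or the boundary. Erasing the clusters at $p$ and $p'$ leaves an untwisted configuration. In the infinite-volume limit we obtain $D_b\le2\sum_{s\ge|p-p'|_\infty/n}(C\rho)^s$. This completes the proof of Theorem B. ∎

We return to the chains, starting with $N=2$. The charges $e_1\pm e_2$ have $d=2K/\sqrt{1\pm\lambda}$. If $K^2<1-|\lambda|$, both lie in $V$, and so $V=\mathbb R^2$.

For any $N$, the statement $e_l\in V$ implies the conclusions of Theorem A(a) for chain $l$. Indeed $2e_l\in\Gamma$, so Theorem B(b) applies, and it covers every $b$ with $b_l\neq0$. Also, by (6) and $\chi\ge0$,

$$\langle\cos\phi_l(x)\cos\phi_{l'}(y)\rangle\ge\tfrac12\chi(e_l\delta_x-e_l\delta_y)^2\,\chi\big((e_l-e_{l'})\delta_y\big)^2.$$

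The last factor is bounded below because $e_l-e_{l'}\in\Gamma$.

At incommensurate magnetization the charges are the $e_l-e_{l+1}$, with $d=2K<2$. Hence $V$ contains every vector whose entries sum to zero. Write $e_l=w+N^{-1}\sum_ke_k$, so that $w\in V$ and $Nw\in\Gamma$. The mean of the $\phi_l$ is an independent free field, which contributes $|x-y|^{-2K/N}$ to the correlator, up to bounded factors. By Theorem B(b), the factor due to $w$ lies between a positive constant and 1. This proves Theorem A(d).

Now let $N\ge3$ at zero field. Every vector satisfies $d(\alpha)\le\bar K|\alpha|^2$. Suppose that $\bar K<4/3$ and that one charge $e_l+\sigma e_{l+1}$, with $\sigma=\pm1$, lies in $V$. One of these two chains has a further neighbor, say $l+2$. Modulo $V$,

$$e_{l+1}\pm e_{l+2}\equiv\tfrac12(e_{l+1}-\sigma e_l)\pm e_{l+2}.\tag{16}$$

The right side has squared length $3/2$. By (10) and Theorem B(a), *both* signs lie in $V$. Hence $e_l$, $e_{l+1}$ and $e_{l+2}$ all lie in $V$. For each further chain the charges reduce modulo $V$ to squared length 1, so $V=\mathbb R^N$. This proves Theorem A(b).

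For bounds uniform in $N$, use $\|T\|\le2$ to write

$$(1+\lambda T)^{-1}\le1-\lambda T+\lambda_2.\tag{17}$$

By the Lemma, we may keep only three consecutive chains, set $u=0$, and replace $R_1$ by $4\pi K$ times the corresponding $3\times3$ block of the right side of (17). This three-chain model does not depend on $N$, and it still satisfies $d(\alpha)\le\bar K|\alpha|^2$.

With $\sigma$ the sign of $\lambda$ (either sign if $\lambda=0$), the charge $e_1+\sigma e_2$ has $d=2K\sqrt\kappa<2$, so it lies in $V$. Furthermore $\kappa\ge1-|\lambda|+4\lambda^2\ge15/16$. Therefore $\bar K^2<(16/15)(3/2)<(4/3)^2$, and (16) applies. This completes the proof of Theorem A(a).

The planar array requires a different tiling. Group the chains in adjacent pairs, numbered by $r$. Keep a single time slab of thickness $n$, and cut space into intervals of length $n$, numbered by $s$. In interval $s$, join pairs $r$ and $r+1$ into a four-chain *brick* whenever $r+s$ is even.

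In (17), bound the matrix elements of $-\lambda T$ between different bricks by adding $|\lambda|$ to the diagonal on the two outer chains of each brick. Drop the cosines between bricks. The middle bond of a brick keeps $d=2K\sqrt\kappa$, and the bound $d(\alpha)\le\bar K|\alpha|^2$ persists. Thus $V=\mathbb R^4$ for a brick.

Allow flux to leave a brick only on the first chain of each of its pairs, through its left and right sides. Take these four fluxes to be integers with an even sum, so that the charge lies in $\Gamma$. The bricks are then joined into a square lattice in the plane spanned by position and chain index. Step 3 makes them nearly rigid, and Step 4 with $m=2$ orders that lattice. Equation (6) transfers the order to all sites and chains. Only one slab was used, so the bound holds whenever the inverse temperature exceeds $n$ time steps. This proves Theorem A(c).

To conclude, the Ising antiferromagnet proposed in Ref. 2 is the groundstate of the cutoff bosonized theory for any number of chains with $K<1$ and weak coupling. The spin gap does not close as $N$ grows, and the planar array orders at positive temperature. Three chains order under weaker conditions than two. At $J_z^\parallel=0$ two chains form the half-filled Hubbard model, which has a gapless mode and no Néel order,$^{14}$ whereas a third chain produces both order and a spin gap through Eq. (16).

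The single-chain reduction of Ref. 2 gave the larger range $K<2$ as $g\to0$. That range cannot hold for all $N\ge2$. For $N=2$ and $\lambda=u=0$, Eq. (2) splits into two Coulomb gases at inverse temperature $8\pi K$. Above $8\pi$ and at small activity, their external-charge correlations fall off as a power law.$^{15}$ The weak-coupling threshold $K=1$ is therefore sharp in that case. Power counting gives the same threshold for $N\ge3$, but we have not proved this converse. Nor do we claim that the coefficient $1/4$ in (*i*) is optimal, or prove a gap for excitations that conserve $S^z$ on every chain.

**References**

1. E. Dagotto and T. M. Rice, Science **271**, 618 (1996).
2. J. P. Rodriguez, P. D. Sacramento, and V. R. Vieira, cond-mat/9709153 (1997).
3. V. J. Emery, Phys. Rev. B **14**, 2989 (1976); H. J. Schulz, Phys. Rev. Lett. **77**, 2790 (1996); A. W. Sandvik, Phys. Rev. Lett. **83**, 3069 (1999).
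4. H.-H. Lin, L. Balents, and M. P. A. Fisher, Phys. Rev. B **56**, 6569 (1997). A related contrast between two and more components, for all-to-all coupling, was found by J. Zhao, K. Ueda, and X. Wang, J. Phys. Soc. Jpn. **76**, 114711 (2007).
5. D. C. Brydges and P. Federbush, Commun. Math. Phys. **73**, 197 (1980); W.-S. Yang, J. Stat. Phys. **49**, 1 (1987).
6. R. Bauerschmidt and C. Webb, J. Eur. Math. Soc. **26**, 3137 (2024); R. Bauerschmidt, S. Mason, and C. Webb, *Twisted Dirac operators and fractional correlations of the massless sine-Gordon model at the free fermion point* (2025).
7. D. Bhattacharya, arXiv:2611.29024, which also obtains pinning from tests on finite boxes with free boundaries.
8. P. Lammers, *A dichotomy theory for the height functions of the BKT transition* (2022); L. D'Alimonte and P. Lammers, arXiv:2603.28734; OpenAI, *BKT universality for height and planar spin fields*, preprint (2026).
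9. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
10. O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).
11. M. Aizenman, M. Harel, R. Peled, and J. Shapiro, arXiv:2110.09498; D. van Engelenburg and M. Lis, arXiv:2303.08596.
12. A. Luther and I. Peschel, Phys. Rev. B **12**, 3908 (1975); F. D. M. Haldane, Phys. Rev. Lett. **45**, 1358 (1980).
13. D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).
14. E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. **20**, 1445 (1968).
15. D. H. U. Marchetti and A. Klein, J. Stat. Phys. **64**, 135 (1991).
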